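# A universal law for the exceptional points of random matrix families

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generic $n\times n$ pencil $A+\lambda B$ has a multiple eigenvalue at $n(n-1)$ values of $\lambda$. We prove that these exceptional points become uniformly distributed on the Riemann sphere whenever $A$ and $B$ have i.i.d. real or complex entries of mean zero and variance one. The same law holds for Wigner and elliptic matrices with four moments, and it extends to holomorphic families. The entries may be discrete. For GOE pencils we show that the mean distribution is exactly uniform for every $n$. These results prove two conjectures of Grøsfjeld, Shapiro and Zarembo. We also prove a conjecture of Shapiro and Zarembo on GOE perturbations of a fixed matrix, and express the limiting law in that model through free Fisher information. Finally, we compute the exact density of generic cuspidal points for smooth two-parameter Gaussian families, a problem raised by Dieci and Pugliese.

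## 1. Introduction

For an $n\times n$ matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$, where $n\ge2$, put
$$D(M)=\prod_{i<j}(\lambda_i-\lambda_j)^2,\qquad N=n(n-1).$$
Then $D$ is a homogeneous polynomial of degree $N$ in the entries of $M$. Let $A(\xi)$ be a $C^1$ family of matrices, with $\xi=x+iy$ in an open set $\Omega\subset\mathbb C=\mathbb R^2$. The zeros of $D\circ A$ are its *exceptional points*, also called level crossings. In holomorphic families we count them with multiplicity.

The *generic cuspidal points* (GCPs) of Dieci and Pugliese [DP] are exactly the zeros at which $D\circ A$ has invertible differential. Indeed, a zero of the discriminant can have nonzero differential only when one eigenvalue is double and the others are simple. In that case $D\circ A$ is locally a nonvanishing multiple of the discriminant of the $2\times2$ block used in [DP]. We call the sign of the Jacobian of $D\circ A$ the *charge* of a GCP.

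Dieci and Pugliese show how loops in $\Omega$ detect GCPs. They close by proposing to study the distribution and density of these points for random families. For pencils this question goes back to Zirnbauer, Verbaarschot and Weidenmüller [ZVW].

### 1.1 Previous results

Write $d\sigma=\pi^{-1}(1+|\lambda|^2)^{-2}\,dx\,dy$ for the uniform probability measure on the Riemann sphere.

* Grøsfjeld, Shapiro and Zarembo [GSZ] proved that the exceptional points of $A+\lambda B$ have mean distribution $\sigma$ for complex Ginibre matrices and for $2\times2$ GOE matrices. They conjectured the same for GOE matrices of every size (their Conjecture 1). They also conjectured convergence to $\sigma$ for real Ginibre matrices (their Conjecture 3).
* For $H+\lambda B$, with $H$ fixed and $B$ from the GOE, the case $n=2$ is solved in [ZVW]. Shapiro and Zarembo [SZ] conjectured that the mean distribution is rotation invariant for every $n$.
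* Shapiro [Sh] proved convergence to $\sigma$ for GUE pencils, and for other Gaussian pencils whose members are complex elliptic Ginibre matrices. His proof uses their determinantal structure. He also obtained the mean law $\sigma$ under exact $SU(2)$ symmetry. For real i.i.d. and real symmetric pencils his results are conditional, even in the Gaussian case.

### 1.2 New results

Call a random $n\times n$ matrix $X$ *admissible* if the following hold, with laws that do not depend on $n$.

1. The diagonal entries and the pairs $(X_{ij},X_{ji})$, $i<j$, are independent and centered. The diagonal entries are identically distributed with finite variance. The pairs are copies of a vector $(\eta,\eta')$ with $\mathbb E|\eta|^2=\mathbb E|\eta'|^2=1$.
2. Either $\eta=\eta'$, or the random variables $\eta,\eta'$ are linearly independent over $\mathbb C$.
3. Either all $n^2$ entries are i.i.d., or all entries have finite fourth moments.

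Every real or complex i.i.d. matrix with mean zero and variance one is admissible. Given four moments, so is every real or complex symmetric Wigner matrix, and every Hermitian Wigner matrix whose entry $\eta$ is not confined to a line.

**Theorem 1 (universality).** *Let $X_1,\dots,X_q$ be independent copies of an admissible matrix. Let $\Omega$ be connected, and let $f:\Omega\to\mathbb C^q\setminus\{0\}$ be holomorphic with nonconstant projectivization. Put $A_n(\xi)=\sum_k f_k(\xi)X_k$. Then $D\circ A_n\not\equiv0$ with probability tending to one, and*
$$\frac1N\sum_{\xi:\,D(A_n(\xi))=0}\delta_\xi\ \longrightarrow\ \frac1{2\pi}\Delta\log|f|$$
*vaguely in probability. In particular, the empirical measure of the exceptional points of $X_1+\lambda X_2$ converges weakly in probability to $\sigma$.*

This is the analogue for exceptional points of the circular and semicircle laws. It contains Conjecture 3 of [GSZ] and the GUE theorem of [Sh].

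The difficulty is that a single very small eigenvalue gap can dominate $\log|D|$. Gap bounds are known for Hermitian matrices [NTV], for i.i.d. matrices [Ge, LO], and for independent entries with bounded densities [BGKS]. A Wigner pencil at nonreal $\lambda$ belongs to none of these classes. The next theorem supplies the missing estimate.

Fix $d\in\{1,2\}$. Let $\mathcal M_n$ be the space of complex symmetric matrices if $d=1$, and of all complex matrices if $d=2$. Let $\zeta$ be a random vector in $\mathbb C^d$ with $\mathbb E|\zeta|^2<\infty$ that is not supported on a proper *real* affine subspace. Let $Y\in\mathcal M_n$ have zero diagonal. For $i<j$, let the entries $Y_{ij}$ (if $d=1$) or the pairs $(Y_{ij},Y_{ji})$ (if $d=2$) be independent copies of $\zeta$. Write $s_1\ge\dots\ge s_n$ for singular values, and put $\pi_1=s_n$ and $\pi_2=s_ns_{n-1}$.

**Theorem 2 (gaps).** *For every $K\ge1$ there are $C,c>0$, depending only on $K$ and the law of $\zeta$, with the following property. Let $F\in\mathcal M_n$ be deterministic and let $M=Y+F$. For $r\in\{1,2\}$ and $t>0$,*
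$$\mathbb P\big(\pi_r(M)\le t,\ \|M\|_{HS}\le Kn\big)\le n^Ct^{3/2}+Ce^{-n^c}.\tag{1}$$
*Moreover, the probability that $\|M\|_{HS}\le Kn$ and that $M$ has two eigenvalues in $\{|z|\le K\sqrt n\}$ at distance at most $\varepsilon$ is at most $n^C\varepsilon+Ce^{-n^c}$.*

For the GOE there is an exact identity. We normalize the GOE to have variance $1$ off the diagonal and $2$ on it.

**Theorem 3 (GOE).** *Let $B,B_1,\dots,B_q$ be independent GOE matrices. For every complex symmetric $H$ and every $w\in\mathbb C^q\setminus\{0\}$,*
$$\mathbb E\log\Big|D\Big(H+\sum_k w_kB_k\Big)\Big|=\mathbb E\log\big|D(H+|w|B)\big|.\tag{2}$$
*This has the following consequences.*

*(a) For every $n\ge2$, the mean counting measure of the exceptional points of $B_1+\lambda B_2$ is exactly $N\sigma$.*

*(b) For every $n\ge2$, the mean counting measure of the exceptional points of $H+\lambda B$ is invariant under $\lambda\mapsto e^{i\alpha}\lambda$.*

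*(c) Let $H_n$ be real symmetric, with bounded norms and limiting spectral distribution $\nu$. Let $\rho_t$ be the density of the free convolution of $\nu$ with the semicircle law of variance $t$. Then for every $r>0$,*
$$\frac1N\,\mathbb E\,\#\Big\{\text{exceptional points of }H_n+\tfrac{\lambda}{\sqrt n}B\text{ in }|\lambda|\le r\Big\}\longrightarrow\frac{4\pi^2}{3}\,r^2\int\rho_{r^2}(x)^3\,dx .$$

Part (a) is Conjecture 1 of [GSZ], and part (b) is the conjecture of [SZ]. The limit in (c) is $r^2$ times the free Fisher information of $\rho_{r^2}$.

The last theorem treats the non-holomorphic families of [DP] in the Gaussian case.

**Theorem 4 (density of GCPs).** *Let $f\in C^1(\Omega,\mathbb C^q\setminus\{0\})$ and $A(\xi)=\sum_k f_k(\xi)G_k$, where the $G_k$ are independent complex Ginibre matrices. Let $v_x,v_y$ be the orthogonal projections of $\partial_xf/|f|$ and $\partial_yf/|f|$ onto $f^\perp$. Put*
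$$a=\sqrt{|v_x|^2|v_y|^2-(\operatorname{Re}v_x^*v_y)^2},\qquad b=\operatorname{Im}v_x^*v_y .$$
*Almost surely every exceptional point is a GCP. The GCPs of charge $\pm1$ have mean density*
$$n(n-1)\,\frac{(a\pm b)^2}{4\pi a},$$
*understood as $0$ where $a=0$.*

For example, $G_1+xG_2+yG_3$ has on average $n(n-1)$ GCPs in the plane. The family $G_1\cos x+G_2\sin x+G_3\cos y+G_4\sin y$ has on average $\pi n(n-1)$ on the torus.

Two limitations remain. The fourth moment assumption is used only to bound the spectral radius, but we have not removed it outside the i.i.d. case. We also do not prove that Theorem 4 is asymptotically universal for non-holomorphic $f$.

### 1.3 Methods and credit

The reduction of Theorem 1 to the logarithmic energy of the spectrum, and the value $-1/4$ of that energy, appear in [Sh]. Passing from $\pi_2$ to gaps by a net follows [Ge, BGKS].

Our main step is a smoothing principle. A $4\times4$ Schur complement of $M$ has a negligible Fourier transform at high frequencies, so it behaves as if continuous noise of polynomially small size had been added to it. The proof uses the smallest resonant scale of [RV], random rounding as in [LTV], small blocks of columns as in [Ve], and decoupling as in [CTV]. Lemma 7 adapts an argument of [TV].

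Theorem 3 rests on the fact that, on symmetric matrices, $\log|D|$ is annihilated by the holomorphic Laplacian. Theorem 4 applies the integral-geometric method of [BCSS, Ch. 13].

## 2. Proof of Theorem 2

In Sections 2 and 3, $n$ is large, and $c,C>0$ depend only on $K$ and the entry laws. Small $n$ is absorbed in the constants. We write $|\cdot|$ for the Euclidean norm and $w\cdot z=\sum_a w_az_a$.

### 2.1 Two tools

For $i\ne j$, put $\zeta_{ij}=Y_{ij}$ if $d=1$, and $\zeta_{ij}=(Y_{ij},Y_{ji})$ if $d=2$. These vectors are independent for distinct unordered pairs $\{i,j\}$. Each has the law of $\zeta_+=\zeta$ or of its coordinate reversal $\zeta_-$. With primes denoting independent copies, define for $w\in\mathbb C^d$
$$\psi_\pm(w)=\mathbb E\sin^2\Big(\tfrac12\operatorname{Re}\,w\cdot(\zeta_\pm-\zeta_\pm')\Big)=\tfrac12\Big(1-\big|\mathbb Ee^{i\operatorname{Re}w\cdot\zeta_\pm}\big|^2\Big),\qquad\psi=\min(\psi_+,\psi_-).$$
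There is $r_0>0$ such that:

* **(R1)** $0\le\psi\le\frac12$ and $|\mathbb Ee^{i\operatorname{Re}w\cdot\zeta_{ij}}|\le e^{-\psi(w)}$.
* **(R2)** $\psi(w)\ge c|w|^2$ for $|w|\le r_0$.
* **(R3)** $\sqrt\psi$ is Lipschitz.
* **(R4)** If $\operatorname{diam}Q\le r_0$, then $\{w\in Q:\psi(w)\le\delta^2\}$ is a union of two sets of diameter at most $C\delta$.

Property (R1) is immediate. For (R2), restrict the expectation to $|\zeta_\pm-\zeta'_\pm|\le1/r_0$. The truncated covariance is positive definite when $r_0$ is small. The functions $\sqrt{\psi_\pm}$ are even, subadditive and at most $C|w|$. This gives (R3), and together with (R2) it gives (R4).

The second tool is *random rounding*. Given $u\in\mathbb C^k$ and $h>0$, round each real coordinate independently to one of the two nearest multiples of $h$, preserving its mean. Let $\|\cdot\|_1$ be the $\ell^1$ norm on $\mathbb R^{2k}$. The result $v\in(h\mathbb Z[i])^k$ satisfies, for every matrix $R$,
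$$|v-u|\le h\sqrt{2k},\qquad\mathbb E\|v\|_1=\|u\|_1,\qquad\mathbb E|R(v-u)|^2\le\tfrac12h^2\|R\|_{HS}^2.\tag{3}$$

### 2.2 Kernel vectors are not resonant

Let $H$ be an $m\times m$ matrix of the form $Y+F$. Put $L=m^{1/10}$, and fix $I\subset\{1,\dots,m\}$ with $|I|=\lceil L\rceil$. Write $H_1=H$ and $H_2=H^T$, and let
$$\mathcal K_a=\{x\in\mathbb C^m:(H_ax)_i=0\text{ for all }i\notin I\}.$$
These spaces are nonzero. For $x=(x^1,\dots,x^d)\in(\mathbb C^m)^d$ and $\theta\in\mathbb C^d$, write
$$x_j=(x^a_j)_{a\le d},\qquad\theta x=(\theta_ax^a)_{a\le d},\qquad Hx=(H_ax^a)_{a\le d},\qquad\Psi(x)=\sum_{j=1}^m\psi(x_j).$$
By (R3), $\sqrt\Psi$ is $C$-Lipschitz.

**Lemma 5.** *For large $m$, the following event has probability at most $e^{-cm}$: we have $\|H\|_{HS}\le Km$, and some $x\in\prod_{a\le d}\mathcal K_a$ satisfies $m\le|x|\le e^L$ and $\Psi(x)\le L^3$.*

**Proof.** *Step 1: kernel vectors are spread out.* Fix $a\le d$ and $v\in\mathbb C^m$ with $|v|\ge1/2$. Choose a set $J$ of at most $\lceil m/2\rceil$ indices with $|v_J|\ge1/4$. Condition on all pairs except the $\zeta_{ij}$ with $i\notin I\cup J$ and $j\in J$. The variables $(H_av)_i$, $i\notin I\cup J$, become independent.

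By (R1) and (R2), their characteristic functions have modulus at most $1-c$ at the frequency $r_0/|v_J|\le4r_0$. Hence each of these variables has modulus at least $c$ with probability at least $c$. Chernoff's bound gives $c_0>0$ such that
$$\mathbb P\big(|(H_av)_{I^c}|\le c_0\sqrt m\big)\le e^{-c_0m}.\tag{4}$$

Suppose that $\|H\|_{HS}\le Km$ and that a unit vector $u\in\mathcal K_a$ has $\|u\|_1<\kappa\sqrt m$. Round $u$ with $h=\delta/\sqrt m$, where $\delta=\min(1/4,c_0/(2K))$. By (3) and Markov's inequality, some outcome $v$ satisfies
$$|v|\ge\tfrac12,\qquad|(H_av)_{I^c}|\le c_0\sqrt m,\qquad\|v/h\|_1\le2\kappa m/\delta .$$
At most $2^k\binom{2m+k}{k}$ points of $\mathbb Z^{2m}$ have $\ell^1$ norm at most $k$. So for a small constant $\kappa$ there are at most $e^{c_0m/2}$ possible vectors $v$. By (4), we may discard an event of probability at most $2e^{-c_0m/2}$ and assume
$$\|u\|_1\ge\kappa\sqrt m\quad\text{for all unit }u\in\mathcal K_a,\ a\le d.\tag{5}$$

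*Step 2: the first resonant scale.* Assume $\|H\|_{HS}\le Km$ and (5), and let $x$ be as in the lemma. Write $x=\theta^0u$, with unit vectors $u^a\in\mathcal K_a$ and $|\theta^0|=|x|$.

By (5), Cauchy–Schwarz and Markov's inequality, for each $a$ there are at least $cm$ indices $j$ with $|u_j^a|\ge c/\sqrt m$ and $|u_j|\le C/\sqrt m$. So (R2) gives constants $c_1,c_2>0$ with
$$\Psi(\theta u)\ge c_1|\theta|^2\qquad\text{for }|\theta|\le c_2\sqrt m .$$
In particular, $\Psi(\theta u)>L^3$ when $|\theta|=c_2\sqrt m$.

Let $\theta^1$ minimize $|\theta|$ subject to $|\theta|\ge c_2\sqrt m$ and $\Psi(\theta u)\le L^3$. The vector $\theta^0$ satisfies these constraints. Let $T$ be the power of two with $T\le|\theta^1|<2T$. Then $c\sqrt m\le T\le e^L$, and
$$\Psi(\theta u)\ge\min(c_1|\theta|^2,L^3)\qquad\text{for }|\theta|\le T.$$

Round $u$ with $h=1/(T\sqrt m)$. By (3), some outcome $v$ has $|v-u|\le2/T$ and
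$$|(Hv)_{I^c}|\le K\sqrt m/T.\tag{6}$$
Round $\theta^1$ to a nearest point $\theta^*\in\mathbb Z[i]^d$. Since $\sqrt\Psi$ is Lipschitz, $v$ has the following properties.

* (i) $|v|\le2$, and $\Psi(\theta^*v)\le2L^3$ for some $\theta^*\in\mathbb Z[i]^d$ with $T/2\le|\theta^*|\le3T$.
* (ii) $\Psi(\theta v)\ge\frac12\min(c_1|\theta|^2,L^3)-C$ for $|\theta|\le T$.

Let $\mathcal N_T$ be the deterministic set of all $v\in(h\mathbb Z[i])^{dm}$ satisfying (i) and (ii).

*Step 3: the size of $\mathcal N_T$.* There are at most $CT^4\le C^m$ choices of $\theta^*$. Some coordinate of $\theta^*$, say the first, has modulus at least $T/4$. We make the following choices in turn.

* If $d=2$, choose $v^2$. There are at most $(CT)^{2m}$ possibilities.
* Tile $\mathbb C$ by squares of diameter $r_0$, and choose for each $j$ the square containing $\theta_1^*v_j^1$. Since $|\theta_1^*v^1|\le6T$ and $T\ge c\sqrt m$, a volume comparison gives at most $(CT/\sqrt m)^{2m}$ possibilities.
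* Choose $\lceil m/2\rceil$ indices $j$ with $\psi((\theta^*v)_j)\le4L^3/m$. They exist by (i), and there are at most $2^m$ possibilities.

The number $\theta_1^*v_j^1$ lies in a square lattice of mesh at least $1/(4\sqrt m)$. It therefore has at most $Cm$ possible values in its square. For the chosen indices, (R4) leaves at most $CL^3$ values. Hence
$$|\mathcal N_T|\le C^mT^{2dm}(L^3/m)^{m/2}.\tag{7}$$

*Step 4: the probability of (6).* Fix $v\in\mathcal N_T$. Let $J$ contain each index independently with probability $1/L$. Then
$$\mathbb E_J\exp\Big(-\sum_{j\in J}\psi((\theta v)_j)\Big)\le\exp\big(-\Psi(\theta v)/(2L)\big).$$
By (ii), the integral of the right side over $|\theta|\le T$ is at most $CL^d+CT^{2d}e^{-L^2/4}\le CL^2$. By Markov's inequality we can fix a set $J$ with
$$|J|\le3m/L,\qquad\int_{|\theta|\le T}\exp\Big(-\sum_{j\in J}\psi((\theta v)_j)\Big)\,d\theta\le CL^2.$$

Condition as in Step 1, using this $J$. The vectors $Z_i=(Hv)_i\in\mathbb C^d$, $i\notin I\cup J$, become independent. Up to a constant, $\theta\cdot Z_i$ equals $\sum_{j\in J}(\theta v)_j\cdot\zeta_{ij}$. Esseen's inequality and (R1) give
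$$\sup_z\mathbb P(|Z_i-z|\le1/T)\le CT^{-2d}\int_{|\theta|\le T}\big|\mathbb Ee^{i\operatorname{Re}\theta\cdot Z_i}\big|\,d\theta\le CL^2T^{-2d}.$$
It follows that $\mathbb Ee^{-T^2|Z_i|^2}\le CL^2T^{-2d}$. Since $|I\cup J|\le4m/L$ and $T\le e^L$, the probability of (6) is at most
$$e^{K^2m}\big(CL^2T^{-2d}\big)^{m-|I\cup J|}\le C^mL^{2m}T^{-2dm}.$$
Multiply by (7) and sum over the $O(L)$ values of $T$. The total is at most $(CL^{7/2}m^{-1/2})^m=(Cm^{-3/20})^m$. ∎

### 2.3 Minors of the inverse under continuous noise

The *free entries* of a matrix in $\mathcal M_k$ are all its entries if $d=2$, and those on or above the diagonal if $d=1$.

**Lemma 6.** *Let $Z\in\mathcal M_k$ have independent free entries whose densities on $\mathbb C$ are at most $b$, where $b\ge1$. Every minor $\mu$ of $Z^{-1}$ of order one or two satisfies $\mathbb E|\mu|^{3/2}\le Cb^4$, with $C$ absolute.*

**Proof.** Each entry satisfies $\sup_w\mathbb E|Z_{ij}-w|^{-3/2}\le Cb$. Suppose a polynomial $Q$ is affine in each of $r$ free entries, and that their product has coefficient $Q_0$. Integrating these entries one at a time gives $\mathbb E|Q_0/Q|^{3/2}\le(Cb)^r$.

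By Jacobi's identity, a minor of $Z^{-1}$ of order $r$ equals $\pm Q_0/\det Z$, where $Q_0$ is a complementary minor of $Z$. If $d=2$, apply the preceding bound to $r$ entries that match the deleted rows with the deleted columns. If $d=1$, the same argument with diagonal entries bounds all *principal* minors.

For $d=1$, the minor $\mu$ lies in a principal submatrix $G$ of $Z^{-1}$ of order $l\le4$. It suffices to show that every minor of a symmetric $l\times l$ matrix $G$ is bounded by $C\max_U|\det G_{UU}|$, where $U=\emptyset$ contributes $1$.

Up to sign, the minors of $G$ are the Plücker coordinates of the Lagrangian subspace $\{(x,Gx)\}\subset\mathbb C^l\times\mathbb C^l$. The principal minors correspond to the coordinate systems $(x_U,y_{U^c})$. The Lagrangian Grassmannian is compact. So it is enough to show that on every Lagrangian subspace $\Lambda$, one of these coordinate projections is injective.

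This is a lemma of Arnold, whose proof we recall. Let $E$ be the projection of $\Lambda$ to the first factor, and choose $U$ so that $x\mapsto x_U$ is an isomorphism from $E$ to $\mathbb C^U$. Suppose $(x,y)\in\Lambda$ has $x_U=0$ and $y_{U^c}=0$. Then $x=0$, so $y$ annihilates $E$. Since $y$ is supported on $U$, it vanishes. ∎

### 2.4 Smoothing the Schur complement

Put $m=n-4$, $L=m^{1/10}$ and $\ell=\sqrt L$. Let $\Gamma\in\mathcal M_n$ be independent of $Y$, with independent standard complex Gaussian free entries. Set
$$\widehat M=M+e^{-\ell}\Gamma .$$
Outside probability $e^{-n}$ we have $\|\Gamma\|_{HS}\le2n$. If also $\|M\|_{HS}\le Kn$, then $\|\widehat M\|_{HS}\le2Km$ and $\pi_r(\widehat M)\le\pi_r(M)+Cn^2e^{-\ell}$. It therefore suffices to prove (1) for $\widehat M$, with the norm bound $2Km$.

If $\pi_r(\widehat M)\le t$, then some minor of $\widehat M^{-1}$ of order $r$ has modulus at least $1/(n^2t)$. There are at most $n^4$ such minors. Fix one, and a set $S$ of four indices containing its rows and columns. Define
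$$H=\widehat M_{S^cS^c},\qquad W=\widehat M_{SS}-\widehat M_{SS^c}H^{-1}\widehat M_{S^cS}\in\mathcal M_4,\qquad\mathcal B=\{\|H\|_{HS}\le2Km\}.$$
Since $(\widehat M^{-1})_{SS}=W^{-1}$, our minor is a minor $\mu(W^{-1})$ of $W^{-1}$.

Lemma 6, applied conditionally on $Y$, gives
$$\mathbb P(\|H^{-1}\|\ge R)\le e^{9\ell}R^{-3/2}.\tag{8}$$
Take $R=e^{7\ell}$. Outside probability $e^{-\ell}$, the bound $\|\widehat M\|_{HS}\le2Km$ then implies $\|W\|\le e^{8\ell}$. Thus (1) will follow once we show, for all $t>0$,
$$\mathbb P\big(\mathcal B,\ \|W\|\le e^{8\ell},\ |\mu(W^{-1})|\ge1/t\big)\le n^Ct^{3/2}+e^{-cL}.\tag{9}$$

**Fourier decay.** For $\Theta\in\mathcal M_4$, write $|\Theta|=\|\Theta\|_{HS}$ and put
$$\chi(\Theta)=\mathbb E\big[1_{\mathcal B}\,e^{iQ}\big],\qquad Q=\operatorname{Re}\sum_{\alpha,\beta\in S}\Theta_{\alpha\beta}W_{\alpha\beta}.$$
We claim that
$$|\chi(\Theta)|\le e^{-cL}\qquad\text{for }n^3\le|\Theta|\le e^{2\ell}.\tag{10}$$

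Choose $\alpha,\beta$ with $|\Theta_{\alpha\beta}|\ge|\Theta|/4$, and fix $I\subset S^c$ with $|I|=\lceil L\rceil$. Consider the two families
$$U=(\zeta_{\alpha j})_{j\in S^c\setminus I},\qquad V=(\zeta_{\beta k})_{k\in I}.$$
They are disjoint, even when $\alpha=\beta$. Condition on all other variables, which fixes $H$. Let $V'$ be an independent copy of $V$. By Cauchy–Schwarz,
$$\big|\mathbb E_{U,V}\,e^{iQ}\big|^2\le\mathbb E_{V,V'}\big|\mathbb E_U\,e^{i(Q(U,V)-Q(U,V'))}\big| .$$

Define vectors $y,\tilde y$ supported on $I$ by $y_k=Y_{k\beta}-Y'_{k\beta}$ and $\tilde y_k=Y_{\beta k}-Y'_{\beta k}$. The difference $Q(U,V)-Q(U,V')$ is affine in $U$. Its linear part is $-\operatorname{Re}\sum_{j\in S^c\setminus I}x_j\cdot\zeta_{\alpha j}$, where
$$x=\big(\Theta_{\alpha\beta}H^{-1}y,\ \Theta_{\beta\alpha}(H^T)^{-1}\tilde y\big)\ \text{ if }d=2,\qquad x=2\Theta_{\alpha\beta}H^{-1}y\ \text{ if }d=1.$$
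In both cases $x\in\prod_a\mathcal K_a$. By (R1) and Jensen's inequality,
$$|\chi(\Theta)|^2\le\mathbb E\Big[1_{\mathcal B}\exp\Big(-\sum_{j\in S^c\setminus I}\psi(x_j)\Big)\Big].\tag{11}$$

Outside probability $e^{-cL}$, we have
$$|y|\ge1,\qquad|y|+|\tilde y|\le e^{L/3},\qquad\|H^{-1}\|\le e^{L/3},$$
by Chernoff's bound, Chebyshev's inequality and (8), respectively. On $\mathcal B$ these inequalities give $m\le n^3/(8Km)\le|x|\le e^L$. Now apply Lemma 5, with $2K$ in place of $K$, conditionally on $\Gamma$. Outside a further probability $e^{-cm}$, the sum in (11) is at least $L^3-|I|$. This proves (10).

**Comparison with continuous noise.** Integrating over $\Gamma_{SS}$ alone shows that $|\chi(\Theta)|\le\exp(-ce^{-2\ell}|\Theta|^2)$ for all $\Theta$. Since $\ell=o(L)$, this and (10) give
$$\int_{|\Theta|\ge n^3}|\chi(\Theta)|\,d\Theta\le e^{-cL}.$$

Let $g$ be the density of the measure $\mathbb P(W\in\cdot\,,\ \mathcal B)$. Fix a Schwartz function $k_0$ on $\mathbb C$ whose Fourier transform equals $1$ on the unit disc. Let $k(W)$ be the product of the factors $n^8k_0(n^4W_{\alpha\beta})$ over the free entries. The Fourier transform of $k$ is bounded, and equals $1$ for $|\Theta|\le n^3$. Fourier inversion therefore gives, pointwise,
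$$g\le g*|k|+Ce^{-cL}.$$

Up to a constant factor, $|k|$ is the density of a matrix $Z$ whose free entries are independent with densities at most $Cn^8$. Integrate the last inequality over the set of $W$ in (9), which has volume at most $e^{C\ell}$. By Lemma 6, the probability in (9) is at most
$$C\sup_{W_0\in\mathcal M_4}\mathbb P\big(|\mu((W_0+Z)^{-1})|\ge1/t\big)+e^{C\ell-cL}\le Cn^{32}t^{3/2}+e^{-cL/2}.$$
This proves (9), and hence (1).

**Gaps.** We may assume $\varepsilon\le1$. Take an $\varepsilon$-net of the disc $|z|\le K\sqrt n$ with at most $Cn/\varepsilon^2$ points. Two eigenvalues in this disc at distance at most $\varepsilon$ lie within $2\varepsilon$ of a net point $z$. By Weyl's product inequality, $\pi_2(M-z)\le4\varepsilon^2$. Also $\|M-z\|_{HS}\le2Kn$. By (1), the probability in question is at most
$$Cn\varepsilon^{-2}\big(n^C\varepsilon^3+e^{-n^c}\big).$$
This proves the claim for $\varepsilon\ge e^{-n^c/3}$. Smaller $\varepsilon$ follow by monotonicity, after decreasing $c$. ∎

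## 3. Proof of Theorem 1

**Lemma 7.** *Let $M=Y+F$ be as in Theorem 2. With probability at least $1-e^{-c\sqrt n}$, we have $s_{n-k}(M)\ge ck/\sqrt n$ for all $\sqrt n\le k<n$.*

**Proof.** Put $h=\lfloor k/2\rfloor$, and let $M'$ consist of the first $n-h$ rows of $M$. Let $\delta_i$ be the distance from row $i$ of $M'$ to the span of its other rows. Deleting column $i$ can only decrease this distance. After the deletion, row $i$ becomes a vector $R\in\mathbb C^{n-1}$ that has independent coordinates and is independent of the other rows. Condition on those rows. Then $\delta_i\ge|PR|$ for a fixed orthogonal projection $P$ of rank $h$.

Let $g$ be a standard Gaussian vector in $\mathbb R^{2(n-1)}=\mathbb C^{n-1}$, and let $e_1$ be the first basis vector of $\mathbb C^d$. By (R1),
$$\mathbb Ee^{-|PR|^2/2}=\mathbb E_g\mathbb E_R\,e^{i\operatorname{Re}(Pg)^*R}\le\mathbb E_g\,e^{-\Phi(g)^2},\qquad\Phi(g)=\Big(\sum_j\psi\big(\overline{(Pg)_j}\,e_1\big)\Big)^{1/2}.$$
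The coordinate $(Pg)_j$ is a circular Gaussian with variance $2P_{jj}\le2$. So (R2) gives $\mathbb E\Phi^2\ge c\sum_jP_{jj}=ch$. By (R3), $\Phi$ is $C$-Lipschitz. Gaussian concentration now gives $\mathbb Ee^{-\Phi^2}\le e^{-ch}$, and hence $\mathbb P(\delta_i\le c\sqrt h)\le e^{-ch}$.

If all $\delta_i\ge c\sqrt h$, the negative second moment identity [TV] gives
$$(k-h)\,s_{n-k}(M')^{-2}\le\sum_js_j(M')^{-2}=\sum_i\delta_i^{-2}\le Cn/h .$$
Since $s_{n-k}(M)\ge s_{n-k}(M')$, a union bound over $i$ and $k$ finishes the proof. ∎

**Proposition 8.** *Let $X_1,\dots,X_q$ be as in Theorem 1. Let $w\in\mathbb C^q$ be a unit vector with some nonreal ratio $w_k/w_l$, and put $M=\sum_k w_kX_k$. Then*
$$\frac1N\log\big|D(M/\sqrt n)\big|\longrightarrow-\frac14\qquad\text{in probability.}$$

**Proof.** *Step 1: the hypotheses of Theorem 2.* Take $d=1$ if $\eta=\eta'$, and $d=2$ otherwise. Let $E\subset\mathbb C^d$ be the real span of the support of $\eta$ if $d=1$, or of $(\eta,\eta')$ if $d=2$. Admissibility gives $E+iE=\mathbb C^d$.

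The vector $\zeta$ associated with $M$ is centered. The range of its real covariance contains $w_kE+w_lE=w_l(E+iE)=\mathbb C^d$. So Theorem 2 and Lemma 7 apply to every shift $M-z\sqrt n$, conditionally on the diagonal of $M$.

Let $\widetilde M=M/\sqrt n$ have eigenvalues $z_1,\dots,z_n$. For $K$ large, the event
$$\mathcal G=\big\{\|M\|_{HS}\le Kn,\ \max_j|z_j|\le K\big\}$$
has probability as close to one as we wish, for all large $n$. The first condition follows from the law of large numbers. For centered i.i.d. entries of variance one, $\max_j|z_j|\to1$ in probability [BCG]. With four moments, Latała's inequality [La], applied to the upper and lower triangular parts, gives $\mathbb E\|M\|\le C\sqrt n$. From now on $K$ is fixed.

*Step 2: close pairs contribute little.* Fix $z$ with $|z|\le K$. Apply (1) with $r=1$, together with Lemma 7. On $\mathcal G$, outside probability $O(n^{-2})$, we have
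$$s_n(\widetilde M-z)\ge n^{-C},\qquad s_{n-k}(\widetilde M-z)\ge ck/n\quad\text{for }k\ge\sqrt n.$$
Therefore, for all $0<\delta\le1$,
$$\sum_j\log^+\frac{\delta}{|z_j-z|}\le\sum_j\log^+\frac{\delta}{s_j(\widetilde M-z)}\le C\delta n+C\sqrt n\log n.\tag{12}$$
The first inequality is Weyl's, applied to $(\widetilde M-z)^{-1}$.

Outside probability $o(1)$, (12) holds at all $O(n)$ points of an $n^{-1/2}$-net of the disc $|z|\le K$. Given $i$ and $r\le1/6$, use a net point nearest to $z_i$ and take $\delta=e\,(r+n^{-1/2})$. This gives
$$\#\{j:|z_j-z_i|\le r\}\le Crn+C\sqrt n\log n .$$
By Theorem 2, all gaps $|z_i-z_j|$ exceed $n^{-C}$ on $\mathcal G$, outside probability $o(1)$. Integrating the last bound against $dr/r$ over $[n^{-C},\delta]$ yields
$$\frac1N\sum_{i\ne j}\log^+\frac\delta{|z_i-z_j|}\le C\delta+Cn^{-1/2}\log^2n\qquad(\delta\le1/6).\tag{13}$$

*Step 3: the limiting spectrum.* We have $\mathbb E|M_{12}|^2=\mathbb E|M_{21}|^2=1$. Put
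$$\tau=\mathbb EM_{12}M_{21}=\mathbb E[\eta\eta']\sum_kw_k^2 .$$
The assumption on $w$ gives $|\tau|<1$.

For bounded entries, Wigner's moment method shows that the $*$-moments of $\widetilde M$ converge in probability to those of an elliptic element $\mathbf e_\tau$. Indeed, the surviving closed walks traverse each edge of a tree once in each direction, so they involve only the second moments just listed. In general, discard the diagonal and approximate $\zeta$ in $L^2$ by bounded centered vectors with the same covariance. The Hoffman–Wielandt inequality then shows that the singular value distribution of $\widetilde M-z$ converges in probability to the law $\nu_z$ of $|\mathbf e_\tau-z|$.

The Brown measure of $\mathbf e_\tau$ is the law $\mu_\tau$ of $\omega+\tau\bar\omega$, where $\omega$ is uniform in the unit disc [BL]. This means that $\int\log s\,d\nu_z(s)=\int\log|z-u|\,d\mu_\tau(u)$.

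Girko's lemma [BC, Lemma 4.3] states that the eigenvalue distribution then converges in probability to $\mu_\tau$, provided that for almost every $z$ the logarithm is uniformly integrable in probability for the singular value distributions. Near zero this follows from (12), with $K\ge|z|$. Near infinity it follows from the Hilbert–Schmidt bound. Hence $n^{-1}\sum_j\delta_{z_j}\to\mu_\tau$.

*Step 4: the energy.* Write $\log s=\log\max(s,\delta)-\log^+(\delta/s)$. Apply Step 3 to the first term and (13) to the second. Let $n\to\infty$, then $\delta\to0$, and finally $K\to\infty$. We obtain
$$\frac1N\sum_{i\ne j}\log|z_i-z_j|\longrightarrow\iint\log|z-u|\,d\mu_\tau(z)\,d\mu_\tau(u)$$
in probability.

We evaluate the limit as in [Sh]. The difference $\omega-\omega'$ of two independent uniform points of the disc is rotation invariant, and $\log|1+\tau e^{i\phi}|$ has mean zero in $\phi$. So the limit equals $\mathbb E\log|\omega-\omega'|=\mathbb E(|\omega|^2-1)/2=-1/4$. ∎

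**Proof of Theorem 1.** Put $u_n(\xi)=N^{-1}\log|D(A_n(\xi)/\sqrt n)|$. This function is subharmonic or identically $-\infty$. In the first case, $\Delta u_n/2\pi$ is the normalized counting measure of the exceptional points.

Some ratio $f_k/f_l$ is a nonconstant meromorphic function, so it is nonreal almost everywhere. By Proposition 8 and homogeneity, for almost every $\xi$,
$$u_n(\xi)\longrightarrow u(\xi):=\log|f(\xi)|-\tfrac14\qquad\text{in probability.}$$
The arithmetic–geometric mean inequality and Schur's inequality $\sum|\lambda_j|^2\le\|\cdot\|_{HS}^2$ give
$$u_n(\xi)\le\log|f(\xi)|+\tfrac12\log\Big(\frac2N\sum_k\|X_k\|_{HS}^2\Big).$$
The last term converges in probability to a constant.

By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, $u_n\to u$ almost everywhere and the $u_n$ are locally uniformly bounded above. Such a sequence cannot tend to $-\infty$, so it is precompact in $L^1_{loc}$ [Hö, Theorem 4.1.9]. Hence $u_n\to u$ in $L^1_{loc}$, and the positive measures $\Delta u_n$ converge vaguely to $\Delta u$. This proves convergence in probability.

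For $f=(1,\lambda)$ the limit is $\sigma$. It has total mass one, so the convergence is weak on the sphere. ∎

## 4. Proof of Theorem 3

Use coordinates $z_a$ on complex symmetric matrices with respect to the basis $E_{ij}+E_{ji}$ $(i<j)$ and $\sqrt2E_{ii}$. A GOE matrix has independent standard real Gaussian coordinates. Let $\square=\sum_a\partial^2/\partial z_a^2$ be the holomorphic Laplacian.

**Lemma 9.** *As a distribution on the space of complex symmetric matrices, $\square\log|D|=0$.*

**Proof.** Let $V=\prod_{i<j}(\lambda_i-\lambda_j)$. On real symmetric matrices, $\square$ acts as a constant multiple of the Euclidean Laplacian. The eigenvalue Jacobian there is $|V|$. So on functions of the eigenvalues, the Laplacian is $V^{-1}\sum_i\partial_iV\partial_i$.

Applied to $\log|V|$, this operator gives $V^{-1}\sum_i\partial_i^2V$. That vanishes, because $\sum_i\partial_i^2V$ is antisymmetric and has lower degree than $V$. Thus $\square\log D=0$ at real matrices with simple spectrum. This gives the polynomial identity
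$$D\,\square D=\sum_a(\partial_aD)^2,\tag{14}$$
which then holds for all complex symmetric matrices.

It remains to exclude a contribution from $\{D=0\}$. Put $F_\varepsilon=\log(|D|^2+\varepsilon)$. Direct differentiation and (14) give
$$\square F_\varepsilon=\frac{\varepsilon\,\overline D\,\square D}{(|D|^2+\varepsilon)^2},\qquad|\square F_\varepsilon|\le\frac{\varepsilon\sum_a|\partial_aD|^2}{(|D|^2+\varepsilon)^2}=\sum_a\partial_a\bar\partial_aF_\varepsilon.\tag{15}$$
Let $\varepsilon\to0$. Then $\square F_0$ is a complex measure dominated by $\sum_a\partial_a\bar\partial_aF_0$. By the Poincaré–Lelong formula, the latter is a multiple of the area measure of $\{D=0\}$, counted with multiplicity. It is carried by the smooth points of that hypersurface.

Near a smooth point, $D=g^k$ with $g$ holomorphic and $dg\ne0$. The function $g$ also satisfies (14), and hence (15). So $\square\log(|g|^2+\varepsilon)$ tends to zero almost everywhere and is bounded by $|\square g|/|g|$. This bound is locally integrable, because $g$ is a local complex coordinate. By dominated convergence, $\square F_0=0$ near every smooth point, and therefore everywhere. ∎

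**Proof of (2).** The coordinates of $\sum_kw_kB_k$ are independent centered complex Gaussians with
$$\mathbb E|z_a|^2=s:=|w|^2,\qquad\mathbb Ez_a^2=\tau:=\sum_kw_k^2 .$$
Fix $s$. For $|\tau|<s$, their joint density $\gamma_\tau$ is a Schwartz function, with
$$\int e^{i\operatorname{Re}\theta\cdot z}\gamma_\tau(z)\,dz=\exp\Big(-\tfrac s4|\theta|^2-\tfrac14\operatorname{Re}(\tau\,\theta\cdot\theta)\Big).$$
Hence $\partial_\tau\gamma_\tau=\frac12\square\gamma_\tau$, where $\partial_\tau$ is the Wirtinger derivative. Since $\log|D|$ is a tempered distribution, Lemma 9 gives
$$\partial_\tau\int\log|D(H+z)|\,\gamma_\tau(z)\,dz=0 .$$
The integral is real, so it is constant on the disc $|\tau|<s$.

To reach the boundary, take $w=\sqrt s\,e^{i\phi}(\cos\alpha,i\sin\alpha)$. Then $\tau=se^{2i\phi}\cos2\alpha$. As $\alpha\to0$, the polynomial $Q_\alpha=D(H+w_1B_1+w_2B_2)$ in real Gaussian variables converges to a nonzero polynomial. The Carbery–Wright inequality [CW] states that
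$$\mathbb P\big(|Q|\le\varepsilon\|Q\|_{L^2}\big)\le C_N\,\varepsilon^{1/N}$$
for nonzero Gaussian polynomials of degree at most $N$. So $\log|Q_\alpha|$ is uniformly integrable, and the expectation takes the same value for $|\tau|=s$. The case $\tau=s$ is the right side of (2). ∎

**Proof of (a) and (b).** For a pencil $A(\lambda)$, the mean counting measure is $\frac1{2\pi}\Delta_\lambda\,\mathbb E\log|D(A(\lambda))|$. Fubini's theorem applies because $\mathbb E\log^+|D|$ is locally bounded, and $\mathbb E\log|D|$ is subharmonic and finite for $\lambda\ne0$.

By (2) and homogeneity,
$$\mathbb E\log|D(B_1+\lambda B_2)|=\tfrac N2\log(1+|\lambda|^2)+\mathbb E\log|D(B)|.$$
Taking the Laplacian gives (a). Again by (2), $\mathbb E\log|D(H+\lambda B)|$ depends only on $|\lambda|$. This gives (b). ∎

**Proof of (c).** Put $g_n(r)=N^{-1}\mathbb E\log|D(H_n+rB/\sqrt n)|$. By (2), $g_n(|\lambda|)$ is a radial subharmonic function. Thus $g_n$ is convex in $\log r$, and the quantity in (c) is its right derivative with respect to $\log r$.

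For fixed $r>0$ we have $g_n(r)=\mathbb E\log|\lambda_i-\lambda_j|$. Here $(i,j)$ is a uniformly random pair of distinct indices, and the eigenvalues are those of the real symmetric matrix $H_n+rB/\sqrt n$. By Pastur's theorem [Pa], its spectral distribution converges to $\rho_{r^2}\,dx$.

By the Minami estimate of [APSSS], the number $\mathcal N_J$ of its eigenvalues in an interval $J$ satisfies $\mathbb E\,\mathcal N_J(\mathcal N_J-1)\le C_rn^2|J|^2$, uniformly in $H_n$. Cover $[-\varepsilon^{-1/2},\varepsilon^{-1/2}]$ by $O(\varepsilon^{-3/2})$ overlapping intervals of length $2\varepsilon$. Since $\mathbb E\lambda_i^2$ is bounded, we get $\mathbb P(|\lambda_i-\lambda_j|\le\varepsilon)\le C\sqrt\varepsilon$. So $\log|\lambda_i-\lambda_j|$ is uniformly integrable, and
$$g_n(r)\longrightarrow\Sigma(r^2),\qquad\Sigma(t)=\iint\log|x-y|\,\rho_t(x)\rho_t(y)\,dx\,dy .$$

Voiculescu's identity [Vo] states that $\Sigma'(t)=\frac{2\pi^2}3\int\rho_t^3$. The right side is continuous for $t>0$, by the regularity of $\rho_t$ [Bi]. Derivatives of convex functions converge wherever the limit is differentiable. Hence the quantity in (c) tends to $2r^2\Sigma'(r^2)$. ∎

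## 5. Proof of Theorem 4

Dividing $f$ by $|f|$ changes neither the exceptional points, nor their charges, nor $v_x$ and $v_y$. So assume $|f|=1$.

On the space of all complex matrices, the hypersurface $\{D=0\}$ is irreducible. Indeed, it is the image under conjugation of the product of $GL_n$ with the space of triangular matrices whose first two diagonal entries agree. Also, $\nabla D\ne0$ at a matrix with one $2\times2$ Jordan block and otherwise simple eigenvalues. So $D$ is square-free. The complement in $\{D=0\}$ of $\mathcal Z=\{D=0,\ \nabla D\ne0\}$ therefore has real codimension at least four in matrix space.

The map $(\xi,G)\mapsto A(\xi)$ is a $C^1$ submersion. By a dimension count, almost surely all exceptional points have $A(\xi)\in\mathcal Z$. The set $\mathcal V=\{(\xi,G):A(\xi)\in\mathcal Z\}$ is a $C^1$ manifold of the same dimension as the space of $G=(G_1,\dots,G_q)$. The critical points of its projection to that space are the points where
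$$J=\operatorname{Im}\big(\overline{\partial_x(D\circ A)}\;\partial_y(D\circ A)\big)$$
vanishes. This $J$ is the Jacobian of $D\circ A$. By Sard's theorem, almost surely all exceptional points are GCPs.

Apply the area formula to the projection of $\mathcal V$ to $G$, and the coarea formula to its projection to $\Omega$. The ratio of the two Jacobians is $|J|/|\nabla D(A(\xi))|^2$. Let $\gamma$ be the Ginibre density and $dS$ the area measure on $\mathcal Z$. The GCPs of charge $\pm1$ then have mean density
$$\int_{\mathcal Z}\frac{\mathbb E\big[(\pm J)_+\,\big|\,A(\xi)=M\big]}{|\nabla D(M)|^2}\,\gamma(M)\,dS(M).\tag{16}$$

We have $\partial_xA=(f^*\partial_xf)A+\sum_k(v_x)_kG_k$, and similarly for $y$. The two sums are jointly independent of $A(\xi)$, because $v_x,v_y\perp f$. On $\mathcal Z$, Euler's identity gives $\nabla D(M)\cdot M=0$. Hence, conditionally on $A(\xi)=M$,
$$\frac J{|\nabla D(M)|^2}\ \overset{\text{law}}=\ \operatorname{Im}\big(\overline{v_x\cdot g}\;\,v_y\cdot g\big),$$
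where $g$ is a standard complex Gaussian vector in $\mathbb C^q$. This law does not depend on $M$.

The right side is a Hermitian form in $g$ of rank at most two. Its two possibly nonzero eigenvalues have sum $b$ and product
$$-\tfrac14\big(|v_x|^2|v_y|^2-|v_x^*v_y|^2\big)=-\tfrac14(a^2-b^2).$$
So it has the law of $\frac{a+b}2\mathcal E_1-\frac{a-b}2\mathcal E_2$, where $\mathcal E_1,\mathcal E_2$ are independent standard exponential variables. Its positive and negative parts have means $(a\pm b)^2/(4a)$. Thus (16) equals
$$\kappa_n\frac{(a\pm b)^2}{4a},\qquad\kappa_n=\int_{\mathcal Z}\gamma\,dS .$$

To find $\kappa_n$, take $f=(1,\lambda)$. Then $a=b=(1+|\lambda|^2)^{-2}$. There are almost surely exactly $N$ exceptional points, all of charge $+1$. Hence $\pi\kappa_n=N$. ∎
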